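\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{{\bf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted modules and quasi-modules]{Twisted modules and quasi-modules
in the logarithmic coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Li's isomorphism between the
categories of weak twisted modules and of $(G,\phi)$-quasi modules for a
vertex operator algebra, by reducing it to a rescaling of Zhu's grading.
\end{abstract}

\maketitle

\section{Introduction}

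A vertex operator algebra $V$ with an automorphism $\sigma$ of finite order
$N$ has two kinds of representations that take $\sigma$ into account. On a
$\sigma$-twisted module (see \cite{flm}) the vertex operators are series in
$x^{1/N}$, and their commutators are annihilated by powers of $x_1-x_2$. On a
quasi-module, a notion due to Li \cite{li-new}, only integral powers of $x$
occur, but other polynomials are allowed in place of $x_1-x_2$. The
quasi-modules attached to $\sigma$, called $(G,\phi)$-quasi modules, use
$x_1^N-x_2^N$ and realize $\sigma$ by a rotation of $x$.

In \cite{li-main} Li proved that the two categories are isomorphic. His
functors are built from the operator $\Delta_N(x)$ of Barron, Dong and Mason,
which implements the change of coordinate $x\mapsto x^N$. His proof quotes
their conjugation formula \cite[Proposition 2.2]{bdm}, which in turn rests on
Huang's general change-of-coordinate formula \cite{huang} (see also \cite{fb},
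\cite{griffin}). It then verifies weak associativity separately in each
direction, and it needs two different expansions of the powers of
$(x+x_0)^N-x^N$.

Another well-studied change of coordinate is the exponential one. With it Zhu
\cite{zhu} defined vertex operators $Y[u,t]$ on $V$ and showed that they are
graded by an operator $L[0]$. On a module they govern the products of the
operators $Y_W(x^{L(0)}u,x)$. This appears in the work of Lepowsky \cite{lep}
and in Li's theory of $\phi$-coordinated modules (\cite{li-phi}, \cite{li-F});
for twisted modules see \cite{dlm} and \cite{xu}. Chen, Tan and Yu
\cite[Proposition 3.4]{cty} combine this point of view with the theorem of
\cite{li-main}, which they quote. It is also known that a Jacobi identity
amounts to locality together with a substitution in the regularized product of
two vertex operators (\cite{dlm}, \cite{doyon}, \cite{ltw}).

The purpose of this note is to prove Li's theorem directly in the coordinate
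$t=\log x$, where $x\mapsto x^N$ is the dilation $t\mapsto Nt$. The point is
the formula
$$\Delta_N(x^N)^{-1}=x^{NL(0)}\,N^{L[0]}\,x^{-L(0)}.$$
The outer factors bring the two kinds of modules to the same axioms, except
that one has $Y[u,Nt]$ where the other has $Y[u,t]$. The middle factor, a
constant invertible operator, removes this difference. Thus one argument gives
both directions, and neither the conjugation formula of \cite{bdm}, nor Huang's
formula, nor Zhu's isomorphism theorem is needed.

The theorem is Li's, the grading used in Proposition \ref{pscale} is Zhu's, and
Lemma \ref{ltype} is a variant of the known reformulations just mentioned. The
displayed formula is what the action of the group of coordinate changes on $V$
(\cite{huang}, \cite{fb}) predicts, and we claim no priority for it. Our
contribution is the route through it. All of these ingredients are proved below.

\section{Twisted modules and quasi-modules}

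Let $V=\coprod_{n\in\Z}V_{(n)}$ be a vertex operator algebra and let $\sigma$
be an automorphism of order $N$. In particular $V_{(n)}=0$ for $n\ll0$, and
$\sigma$ commutes with every $L(n)$. Put $\omega_N=e^{2\pi\sqrt{-1}/N}$ and
$V^j=\ker(\sigma-\omega_N^j)$. Let $G=\langle\sigma\rangle$, and let $\phi$ be
the character of $G$ with $\phi(\sigma)=\omega_N$. We use the formal calculus
of \cite{flm} and \cite{fhl}. Binomials are expanded in nonnegative powers of
the second variable, and vertex operator maps are extended linearly over scalar
series.

Both kinds of modules are defined by an identity of the following shape, where
$p=p(x_1,x_2)$ is a polynomial and $\alpha$ is a rational number:
\begin{equation}\label{ejacobi}
\begin{split}
&x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)\,p\,Y_W(u,x_1)Y_W(v,x_2)\\
&\qquad-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)\,p\,Y_W(v,x_2)Y_W(u,x_1)\\
&=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)
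\Big(\frac{x_2+x_0}{x_1}\Big)^{-\alpha}p\,Y_W(Y(u,x_0)v,x_2).
\end{split}
\end{equation}

\begin{de}
A {\em weak $\sigma$-twisted $V$-module} is a vector space $W$ with a linear
map $Y_W:V\to\Hom(W,W((x^{1/N})))$ such that $Y_W(\vac,x)=1_W$ and
\eqref{ejacobi} holds with $p=1$ and $\alpha=j/N$ for all $u\in V^j$, $v\in V$.
\end{de}

For $v=\vac$ the left side of \eqref{ejacobi} is
$x_1^{-1}\delta((x_2+x_0)/x_1)Y_W(u,x_1)$. Comparing the exponents of $x_1$ on
the two sides, we see that a weak $\sigma$-twisted module satisfies
\begin{equation}\label{emonodromy}
Y_W(u,x)\in x^{j/N}\Hom(W,W((x)))\qquad(u\in V^j).
\end{equation}

\begin{de}
A {\em $(G,\phi)$-quasi $V$-module} is a vector space $W$ with a linear map
$Y_W:V\to\Hom(W,W((x)))$ such that $Y_W(\vac,x)=1_W$,
\begin{equation}\label{eequiv}
Y_W(\phi(g)^{-L(0)}gu,x)=Y_W(u,\phi(g)x)\qquad(g\in G,\ u\in V),
\end{equation}
and each pair $u,v\in V$ satisfies \eqref{ejacobi} with $\alpha=0$ and
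$p=(x_1^N-x_2^N)^k$ for some $k\ge0$.
\end{de}

We next recall the operator of \cite{bdm}. Let $a(y)=\sum_{n\ge1}a_ny^{n+1}$ be
the series for which the derivation $D=a(y)\partial_y$ satisfies
$$e^{-D}y=\rho(y):=\big((1+y)^N-1\big)/N.$$
The operators $\Delta_N$ and $\Phi$ are defined by
$$\Phi(x)=\Delta_N(x^N)^{-1}
=(Nx^{N-1})^{L(0)}\exp\Big(-\sum_{n\ge1}a_nx^{-n}L(n)\Big).$$

For $f=\sum_{n\ge-1}f_ny^{n+1}\in\C[[y]]$ write $L_f=\sum_{n\ge-1}f_nL(n)$, a
finite sum on each vector of $V$. The Virasoro relations have no central term
in this range, so $f\partial_y\mapsto-L_f$ is a Lie algebra homomorphism.
Moreover,
\begin{align}
s^{-L(0)}L_f\,s^{L(0)}&=L_{f(sy)/s},\label{edilate}\\
[L_f,Y(u,z)]&=Y(L_{f(z+y)}u,z).\label{ebracket}
\end{align}
For $f=y^{n+1}$, the first identity says that $L(n)$ lowers weights by $n$, and
the second is the usual commutator formula
$$[L(n),Y(u,z)]=\sum_{i\ge0}\binom{n+1}{i}z^{n+1-i}Y(L(i-1)u,z).$$
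The general case follows by summation. Note that
$L_{f(z+y)}u\in V\otimes\C[[z]]$.

Put $U=\Phi(1)=N^{L(0)}e^{-L_a}$. This is a linear automorphism of $V$ which
fixes $\vac$ and commutes with $\sigma$. By \eqref{edilate},
\begin{equation}\label{efactor}
\Phi(x)=x^{NL(0)}\,U\,x^{-L(0)}.
\end{equation}
Following Zhu \cite{zhu}, but omitting his factors $2\pi\sqrt{-1}$, set
$$Y[u,t]=Y(e^{tL(0)}u,e^t-1),\qquad L[0]=L_\kappa,\qquad
\kappa(y)=(1+y)\log(1+y).$$
Then $Y[u,t]v\in V((t))$, and since $Y$ respects the grading of $V$,
\begin{equation}\label{ehomog}
x^{L(0)}Y[u,t]v=Y\big((xe^t)^{L(0)}u,\,x(e^t-1)\big)\,x^{L(0)}v.
\end{equation}

\begin{lem}\label{lpower}
The operator $L[0]$ is diagonalizable with integer eigenvalues, and
$U=N^{L[0]}$.
\end{lem}

\begin{proof}
We first show that $U$ commutes with $L[0]$. Put $h(y)=\kappa(Ny)/N$, so that
$$h(\rho(y))=(1+y)^N\log(1+y)=\kappa(y)\rho'(y).$$
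As $e^{-D}$ is the substitution $y\mapsto\rho(y)$, the chain rule gives
$\kappa\partial_y\circ e^{-D}=e^{-D}\circ h\partial_y$, that is,
$e^{\ad D}(\kappa\partial_y)=h\partial_y$. Apply the homomorphism
$f\partial_y\mapsto-L_f$. The exponential series becomes finite on each vector,
because $\ad D$ raises the order in $y$. We obtain
$$e^{-L_a}L[0]\,e^{L_a}=L_h=N^{-L(0)}L[0]\,N^{L(0)},$$
so $UL[0]=L[0]U$.

Both $L[0]-n$ and $U-N^n$ map $V_{\le n}=\coprod_{m\le n}V_{(m)}$ into
$V_{\le n-1}$. Hence $V_{\le n}$ is annihilated by a finite product of distinct
factors $L[0]-m$ with $m\le n$, and $L[0]$ is diagonalizable. Suppose
$L[0]u=nu$. Comparing top components shows that $u\in V_{\le n}$. Then
$(U-N^n)u$ lies in the $n$-eigenspace of $L[0]$ and also in $V_{\le n-1}$,
where $n$ is not an eigenvalue. So $Uu=N^nu$.
\end{proof}

\begin{prop}\label{pscale}
For $u,v\in V$ we have $U\,Y[u,t]v=Y[Uu,Nt]\,Uv$.
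\end{prop}

\begin{proof}
Put $s=e^t$ and $z=s-1$. Since $1+z+sy=s(1+y)$, we have
$$\kappa(z+sy)/s=\kappa(y)+t(1+y).$$
So \eqref{ebracket} and \eqref{edilate} give
\begin{align*}
\big[L[0],Y[u,t]\big]&=Y\big(s^{L(0)}L_{\kappa(z+sy)/s}\,u,z\big)\\
&=Y[L[0]u,t]+t\,Y[(L(-1)+L(0))u,t]\\
&=Y[L[0]u,t]+t\,\partial_tY[u,t].
\end{align*}
The last step uses the $L(-1)$-derivative property and
$s^{L(0)}L(-1)=sL(-1)s^{L(0)}$. By Lemma \ref{lpower} we may assume $L[0]u=mu$
and $L[0]v=nv$. Then $L[0]$ acts on the coefficient of $t^i$ in $Y[u,t]v$ by
$m+n+i$, so $U$ multiplies it by $N^{m+n+i}$. This is the assertion.
\end{proof}

\begin{rem}
Through \eqref{efactor}, \eqref{ehomog} and $x_0=x(e^t-1)$, Proposition
\ref{pscale} becomes the conjugation formula for $\Phi(x)$ that \cite{li-main}
takes from \cite{bdm}. We shall not need that form.
\end{rem}

We now describe both kinds of modules by one set of axioms.

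\begin{de}
Let $r\in\{1,N\}$. A linear map $X:V\to\Hom(W,W((x)))$ is {\em of type $r$} if
\begin{equation}\label{eX1}
X(\vac,x)=1_W,\qquad X(\sigma u,x)=X(u,\omega_Nx)\quad(u\in V),
\end{equation}
and if, for each pair $u,v\in V$ and all sufficiently large $k$,
\begin{gather}
(x_1^N-x_2^N)^k\,[X(u,x_1),X(v,x_2)]=0,\label{eX2}\\
\big((x_1^N-x^N)^kX(u,x_1)X(v,x)\big)\big|_{x_1=xe^t}
=x^{Nk}(e^{Nt}-1)^kX(Y[u,rt]v,x).\label{eX3}
\end{gather}
\end{de}

The substitution in \eqref{eX3} makes sense: by \eqref{eX2}, the series in
parentheses, applied to a vector of $W$, has exponents bounded below in both
variables.

\begin{lem}\label{ltype}
Let $r\in\{1,N\}$, let $Y_W:V\to\Hom(W,W((x^{1/r})))$ be linear, and put
$$X(u,x)=Y_W(x^{rL(0)}u,x^r).$$
Then $X$ is of type $r$ if and only if $(W,Y_W)$ is a weak $\sigma$-twisted
$V$-module (for $r=N$), respectively a $(G,\phi)$-quasi $V$-module (for $r=1$).
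\end{lem}

\begin{proof}
By linearity it suffices to consider homogeneous $u,v$ with $u\in V^j$. The two
vacuum conditions agree. The second condition in \eqref{eX1} is
\eqref{emonodromy} if $r=N$. If $r=1$, it is \eqref{eequiv} for the generator
$\sigma$, and hence for all of $G$. So we may assume \eqref{eX1}. Then
$Y_W(u,x)\in x^\alpha\Hom(W,W((x)))$, where $\alpha=j/N$ if $r=N$ and
$\alpha=0$ if $r=1$.

Put $p=(x_1^{N/r}-x_2^{N/r})^k$, a multiple of $(x_1-x_2)^k$. In each term of
\eqref{ejacobi} a factor $x_1-x_2$ may be replaced by $x_0$. Hence in both
cases the remaining module axiom says that \eqref{ejacobi} holds with this $p$
for all large $k$. For the same reason, when $k$ is large the right side has no
negative powers of $x_0$, and $\Res_{x_0}$ of \eqref{ejacobi} reads
$$p\,[Y_W(u,x_1),Y_W(v,x_2)]=0.$$
This is \eqref{eX2}, up to a monomial factor and the renaming
$x_i\mapsto x_i^r$. It remains to show that, given this relation,
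\eqref{ejacobi} is equivalent to \eqref{eX3}.

Let $w\in W$ and $F(x_1,x_2)=p\,Y_W(u,x_1)Y_W(v,x_2)w$. By the relation, the
exponents of $F$ are bounded below in both variables. The three-term
delta-function identity turns the left side of \eqref{ejacobi}, applied to $w$,
into
$$x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)F(x_1,x_2)
=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)
\Big(\frac{x_2+x_0}{x_1}\Big)^{-\alpha}F(x_2+x_0,x_2).$$
Here we used that $x_1^{-\alpha}F$ involves only integral powers of $x_1$. The
factor in front of $F(x_2+x_0,x_2)$ also occurs on the right of
\eqref{ejacobi}, and $(x_2+x_0)^\alpha\Res_{x_1}x_1^{-\alpha}$ removes it. So
\eqref{ejacobi} is equivalent to the identities
\begin{equation}\label{eope}
F(x_2+x_0,x_2)=p(x_2+x_0,x_2)\,Y_W(Y(u,x_0)v,x_2)w\qquad(w\in W)
\end{equation}
in $W((x_2^{1/r}))((x_0))$. Now substitute $x_2^{1/r}=x$ and
$x_0=x^r(e^{rt}-1)$. This is a bijection onto $W((x))((t))$, and it sends
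$(x_2+x_0)^{1/r}$ to $xe^t$. Then multiply by the unit
$(xe^t)^{r\,{\rm wt}\,u}x^{r\,{\rm wt}\,v}$. By \eqref{ehomog}, with $x^r$ and
$rt$ in place of $x$ and $t$, these two steps turn \eqref{eope} into
\eqref{eX3}.
\end{proof}

We can now prove the two halves of Li's result
\cite[Theorems 2.7 and 2.9]{li-main}.

\begin{thm}\label{tmain}
Let $Y_W:V\to\Hom(W,W((x^{1/N})))$ be a linear map, and put
$$\tilde Y_W(u,x)=Y_W(\Phi(x)u,x^N)\in\Hom(W,W((x))).$$
Then $(W,Y_W)$ is a weak $\sigma$-twisted $V$-module if and only if
$(W,\tilde Y_W)$ is a $(G,\phi)$-quasi $V$-module.
\end{thm}

\begin{proof}
Put $X(u,x)=Y_W(x^{NL(0)}u,x^N)$ and $\tilde X(u,x)=\tilde Y_W(x^{L(0)}u,x)$.
By \eqref{efactor},
$$\tilde X(u,x)=X(Uu,x).$$
Since $U$ is invertible, fixes $\vac$ and commutes with $\sigma$, condition
\eqref{eX1} holds for $\tilde X$ if and only if it holds for $X$. By
Proposition \ref{pscale},
$$\tilde X(Y[u,t]v,x)=X(Y[Uu,Nt]Uv,x).$$
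So \eqref{eX2} and \eqref{eX3} for $\tilde X$, $r=1$ and the pair $u,v$ are the
same equations as for $X$, $r=N$ and the pair $Uu,Uv$. Thus $\tilde X$ is of
type $1$ if and only if $X$ is of type $N$. Now apply Lemma \ref{ltype}.
\end{proof}

\begin{thm}
If $(W,Y_W)$ is a $(G,\phi)$-quasi $V$-module, then
$$\bar Y_W(u,x)=Y_W(\Delta_N(x)u,x^{1/N})$$
makes $W$ a weak $\sigma$-twisted $V$-module. The assignments
$Y_W\mapsto\tilde Y_W$ and $Y_W\mapsto\bar Y_W$, with the identity on
morphisms, are mutually inverse isomorphisms between the category of weak
$\sigma$-twisted $V$-modules and the category of $(G,\phi)$-quasi $V$-modules.
\end{thm}

\begin{proof}
The operators $\Phi(x)$ and $\Delta_N(x^N)$ are mutually inverse automorphisms
of $V[x,x^{-1}]$. So the two assignments are mutually inverse bijections
between the linear maps $V\to\Hom(W,W((x^{1/N})))$ and the linear maps
$V\to\Hom(W,W((x)))$. By Theorem \ref{tmain} they match the two kinds of module
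structures. The defining formulas show that a linear map $W\to W'$ intertwines
the given vertex operators if and only if it intertwines the transformed ones.
\end{proof}

\end{document}
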